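\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\cO}{\overline\Omega}

\begin{document}

\title{Non-existence of strong regular reflections\\
by comparison with an affine potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elling proved that self-similar potential flow has no global regular reflection
with a strong-type reflected shock, either at a corner between two walls (apart
from one exceptional angle) or at the tip of a wedge in supersonic flow.
We give a short proof under the same hypotheses. It compares the potential with
a single affine function and uses only calculus and the strong maximum principle.
\end{abstract}

\section{Introduction}

A shock attached to a solid wall has to turn the oncoming gas parallel to that
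wall. When this is possible at all, the jump conditions usually offer two ways
of doing it, a \emph{weak-type} and a \emph{strong-type} shock. The question of
which one occurs goes back at least to von Neumann \cite{vN}. Since both satisfy
all local conditions, the answer has to come from the surrounding flow.

Two self-similar problems are the standard test cases (Figure \ref{fig}). In
\emph{classical regular reflection} a straight shock runs into a ramp, and the
reflected shock extends from a point on the ramp back to the opposite wall. In
\emph{supersonic wedge flow} a uniform stream hits a wedge, and a shock extends
from the tip to infinity. For potential flow, weak-type solutions of the first
problem were constructed in \cite{CF,E10} and of the second in \cite{EL,BCF}.

Elling \cite{E12} showed that neither problem has a strong-type solution with a
$C^1$ shock and continuous velocity behind it. His proof has two stages. The
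first locates an extremum of the potential at the reflection point. The second
excludes that extremum by a local subsolution $\epsilon r\cos(\beta\phi)$,
$\beta<1$, built in dilated polar coordinates and checked against the nonlinear
equation and shock condition by a series of error estimates. An appendix of
Bae, Chen and Feldman \cite{BCF} treats the wedge in their class of admissible
solutions, building on \cite{E12} and on convexity of the shock polar.

Closest to our method is Elling's earlier paper \cite{E09}. It excludes transonic
reflections in narrow corners (the case $b<0$ below) by maximizing the potential
in the frame of the corner, adding a small linear term, and comparing parallel
shocks with the help of convexity of the polar. It does not cover classical
reflection or the wedge. We borrow the linear term and the comparison of
parallel shocks from there, and the setting and choice of frame from \cite{E12}.

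In this article we prove the whole result of \cite{E12} in one stage. Strong
type means that a velocity $u$ slightly faster along the wall than the one at
the reflection point lies inside the shock polar. For classical reflection and
for the wedge, we raise a plane of slope $u$ until it touches the graph of the
potential. The contact can only be on the shock, and there it forces $u$ to lie
outside the polar. Narrow corners are handled by a change of sign. Up to a small
tilt, the plane is the limiting case $\beta=1$ of Elling's subsolution. The new
point is that this limit can be used globally, and that its contact with the
shock can be analyzed exactly. The preliminary extremum argument, the dilation,
the error estimates and the Hopf boundary lemma all become unnecessary.

\section{Self-similar potential flow}

\subsection{Equations}

The pressure is $p=\rho^\gamma$ with $\gamma\geq1$. The sound speed $c$ and the
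enthalpy $\pi$ are given by $c^2=p'(\rho)$ and $\pi'(\rho)=c^2/\rho$.
A self-similar flow has velocity potential $t\psi(\xi)$, where
$\xi=x/t\in\mathbb R^2$. Its velocity is $v=\nabla\psi$ and its pseudo-velocity
is $z=v-\xi$. Bernoulli's law and conservation of mass read
\begin{equation}\label{bern}
 \pi(\rho)+\psi-\tfrac12|\xi|^2+\tfrac12|z|^2=0,
 \qquad \nabla\cdot(\rho z)+2\rho=0 .
\end{equation}
Constant states correspond to affine $\psi$. Where $\psi$ is $C^2$,
\eqref{bern} gives
\begin{equation}\label{pde}
 \sum_{i,k}(c^2\delta_{ik}-z_iz_k)\,\partial_i\partial_k\psi=0,
\end{equation}
which is elliptic if $|z|<c$. A change of inertial frame subtracts the same
constant vector from $v$ and $\xi$; it preserves $z$, $\rho$ and all conditions
below.

The one result we quote is the strong maximum principle
\cite[Theorem 3.5]{GT}: if $w\in C^2$ solves
$\sum m_{ik}\partial_i\partial_kw=0$ in an open disc, with $(m_{ik})$ bounded
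and uniformly positive definite, and attains its minimum in that disc, then $w$
is constant there.

\subsection{Slip and shock conditions}

On a wall, $z$ is tangential (the \emph{slip condition}).

Upstream of the shock we always have a constant state $\psi^I,v^I,\rho^I,c^I$.
Symbols without superscript refer to the downstream side, and $n$ is the unit
normal pointing downstream. The potential is continuous, so the velocity jump is
normal:
\begin{equation}\label{jump}
 \psi=\psi^I,\qquad v^I-v=jn .
\end{equation}
Put $a=(v^I-\xi)\cdot n$. The normal pseudo-velocity is then $a$ upstream and
$a-j$ downstream. Conservation of mass, Bernoulli's law and admissibility of the
shock (which has nonzero strength) are
\begin{equation}\label{rh}
 \rho\,(a-j)=\rho^Ia,\qquad
 \pi(\rho)=\pi(\rho^I)+aj-\tfrac12j^2,\qquad 0<j<a .
\end{equation}

\subsection{Shock polar}

To an arbitrary pair $(v,\xi)$ with $v\ne v^I$ we attach
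\begin{equation}\label{jna}
 j=|v^I-v|,\qquad n=(v^I-v)/j,\qquad a=(v^I-\xi)\cdot n .
\end{equation}
Where $0<j<a$ we define the smooth function
\[
 g(v,\xi)=(a-j)\,\pi^{-1}\big(\pi(\rho^I)+aj-\tfrac12j^2\big)-\rho^Ia .
\]
By \eqref{rh}, $g(\nabla\psi,\xi)=0$ on the shock. The curve $g(\cdot,\xi)=0$ is
the \emph{shock polar} at $\xi$. By \eqref{bern} the argument of $\pi^{-1}$
equals $-\psi^I(\xi)+v\cdot\xi-\frac12|v|^2$, so $g$ is the function used in
\cite{E12}, and the following definition is the one made there.

\begin{definition}
The shock is \emph{strong-type} at $\xi$ if $g_v(v,\xi)\cdot z>0$, where $v,z$
are the downstream values and $g_v$ is the gradient in $v$.
\end{definition}

We need one fact about $g$. It is a form of the classical monotonicity of normal
shocks (compare \cite[Proposition 2.9]{EL}).

\begin{lemma}\label{K}
There is a strictly increasing function $K$ on $(0,1)$ such that $g$ has the
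same sign as $a^2-K(j/a)$ whenever $0<j<a$.
\end{lemma}

\begin{proof}
Let $\lambda=1-j/a$. Since $\pi$ is increasing, $g$ has the sign of
\[
 a^2(1-\lambda^2)-2\big(\pi(\rho^I/\lambda)-\pi(\rho^I)\big)
 =a^2(1-\lambda^2)-\int_{\lambda^2}^1(c^I)^2\,\tau^{-(\gamma+1)/2}\,d\tau ,
\]
where we substituted $\rho=\rho^I/\sqrt\tau$ in $\int c^2\,d\rho/\rho$.
Let $K(j/a)$ be the mean value of the last integrand over $[\lambda^2,1]$. The
integrand is strictly decreasing, so this mean increases strictly as $\lambda$
decreases.
\end{proof}

\section{Transonic reflections of either type}\label{conf}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9,font=\small]
 \draw[very thick] (-0.6,0)--(3.5,0)--(4.7,2.08);
 \draw (0,0) .. controls (0.8,1.3) and (2.99,1.91) .. (4.2,1.21);
 \node[below] at (0,0) {$\xi_r$};
 \node at (0.48,0.22) {$\theta$};
 \node at (3.35,0.22) {$\omega$};
 \node[below] at (2.6,0) {$A$};
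 \node at (4.15,0.5) {$B$};
 \node at (1.6,1.55) {$S$};
 \node at (2.2,0.7) {$E$};
 \draw[->] (0.6,-0.25)--(1.3,-0.25) node[right] {$e$};
 \begin{scope}[xshift=6.2cm]
  \draw[very thick] (0,0)--(5.5,0);
  \draw (0,0) .. controls (0.5,0.9) and (1.8,1.3) .. (3,1.3)--(5.5,1.3);
  \draw[dashed] (3.64,0) arc (0:52.4:1.64);
  \node[below] at (0,0) {$\xi_r$};
  \node at (0.52,0.22) {$\theta$};
  \node[below] at (2.6,0) {$A$};
  \node at (1.6,1.45) {$S$};
  \node at (2.1,0.6) {$E$};
  \node at (3.8,0.7) {$P$};
  \node at (4.8,0.6) {$H$};
 \end{scope}
\end{tikzpicture}
\caption{The region $\Omega$ behind the shock $S$. Left: reflection at a wall
corner (incident shock not drawn). Right: supersonic wedge.}
\label{fig}
\end{figure}

We now describe the flows considered in \cite{E12}. The shock $S$ leaves a
straight wall at the \emph{reflection point} $\xi_r$, at a downstream angle
$\theta\in(0^\circ,90^\circ)$. Let $\Omega$ be the open region behind $S$, and
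$A$ the part of that wall which borders $\Omega$. Boundary arcs are taken
without their endpoints. The hypotheses common to both problems are:
\begin{itemize}
\item $\overline S$ is a $C^1$ curve and $\psi\in C^1(\cO)$;
\item \eqref{jump} and \eqref{rh} hold on $\overline S$, with $n$ pointing into
 $\Omega$, and the slip condition holds on the walls;
\item in a bounded open set $E\subset\Omega$, specified below, $|z|<c$ and
 $\psi$ is a classical solution of \eqref{pde}.
\end{itemize}

We choose the frame in which $v(\xi_r)=0$. Let $e$ be the unit vector pointing
from $\xi_r$ along $A$, and $n_A$ the outer unit normal of $A$. By \eqref{jump},
$v^I$ has the direction of the shock normal at $\xi_r$:
\begin{equation}\label{vI}
 v^I=|v^I|\,(\sin\theta\;e+\cos\theta\;n_A).
\end{equation}
The slip condition says $v\cdot n_A=\xi\cdot n_A$ on $\overline A$. The right
side is constant and the left side vanishes at $\xi_r$, so
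\begin{equation}\label{A}
 v\cdot n_A=\xi\cdot n_A=0\qquad\text{on }\overline A .
\end{equation}
At $\xi_r$ the vector $z$ is tangent to the wall and has $z\cdot n=a-j>0$, so it
is a positive multiple of $e$. Hence the shock is strong-type at $\xi_r$ exactly
when
\begin{equation}\label{strong}
 g_v(0,\xi_r)\cdot e>0 .
\end{equation}

\subsection{Reflection at a wall corner}

Here the fluid occupies a sector of opening $\omega\in(0^\circ,180^\circ)$, and
$S$ ends on the opposite wall. The region $\Omega=E$ is a curvilinear triangle
whose sides are $S$, $A$ and a segment $B$ of the opposite wall. The outer unit
normal of $B$ is $n_B=\sin\omega\;e-\cos\omega\;n_A$. Beyond the shock the
upstream state borders the opposite wall, so it satisfies the slip condition
there too. Since $\xi\cdot n_B$ is constant along that wall,
\begin{equation}\label{B}
 v\cdot n_B=\xi\cdot n_B=b\quad\text{on }\overline B,\qquad
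 \text{where}\quad b:=v^I\cdot n_B=-|v^I|\cos(\theta+\omega).
\end{equation}
Classical regular reflection has $\omega\geq90^\circ$, hence $b>0$. The case
$b=0$ is exceptional: the shock tangent at $\xi_r$ is then perpendicular to $B$,
and straight strong-type reflections do exist \cite{E09,E12}.

If $b<0$, then $\theta+\omega<90^\circ$, so by \eqref{vI}
\[
 v^I=\frac{|v^I|}{\sin\omega}\big(\sin(\theta+\omega)\,n_A+\sin\theta\,n_B\big)
\]
is a positive combination of $n_A$ and $n_B$. In the sector we have
$\xi\cdot n_A\leq0$ and $\xi\cdot n_B\leq b$. Therefore
\begin{equation}\label{narrow}
 \xi\cdot v^I<0\quad\text{on }\cO\qquad\text{if }b<0 .
\end{equation}

\subsection{Supersonic wedge flow}

Here $\xi_r$ is the tip and $A$ is a ray. The region $\Omega$ consists of $E$, a
sonic arc $P$, and an unbounded region $H$ of constant velocity $v_H$. Along $H$
the shock is straight and parallel to $A$. Thus, outside a bounded set, $\Omega$
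is a half-strip in direction $e$, and $(v^I-v_H)\cdot e=0$ by \eqref{jump}.
With \eqref{vI} and continuity of $v$ we obtain
\begin{equation}\label{H}
 v\cdot e=b\quad\text{on }\Omega\setminus E,\qquad
 \text{where now}\quad b:=v^I\cdot e>0 .
\end{equation}

\section{Non-existence of strong-type reflections}

\begin{theorem}[Elling \cite{E12}]\label{main}
Let $\gamma\geq1$. Consider a flow as in Section \ref{conf}, either at a wall
corner with $\theta+\omega\neq90^\circ$ or at a wedge. Then the shock is not
strong-type at $\xi_r$.
\end{theorem}

In each case $b\neq0$; let $\sigma=\pm1$ be its sign. We assume \eqref{strong}
and derive a contradiction.

\paragraph{Comparison function}
Fix $\delta>0$ so small that $d=e-\delta n_A$ still satisfies
$g_v(0,\xi_r)\cdot d>0$. For $\epsilon>0$ put $u=\sigma\epsilon d$ and
\[
 w(\xi)=\sigma\big(\psi(\xi)-\psi(\xi_r)-u\cdot(\xi-\xi_r)\big),
 \qquad\text{so that}\qquad \nabla w=\sigma v-\epsilon d .
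\]
Let $j_*,n_*,a_*$ be the quantities \eqref{jna} for the pair $(u,\xi_r)$.
We fix $\epsilon$ so small that
\begin{enumerate}
\item[(i)] $0<j_*<a_*$ and $\sigma g(u,\xi_r)>0$;
\item[(ii)] $\epsilon|d|<|b|$;
\item[(iii)] $(v^I-\xi)\cdot(v^I-u)>0$ on $\cO$, in case $\sigma=-1$.
\end{enumerate}
Condition (i) can be met because the pair $(0,\xi_r)$ has $0<j<a$, $g=0$ and
$g_v\cdot d>0$. Condition (iii) can be met by \eqref{narrow}, since $\cO$ is
compact in that case.

The set $M$ of points where $w$ attains its minimum over $\cO$ is nonempty and
compact. For the corner this is clear. For the wedge, \eqref{H} and (ii) give
\begin{equation}\label{wH}
 \nabla w\cdot e=b-\epsilon>0\qquad\text{on }\Omega\setminus E,
\end{equation}
so $w\to+\infty$ along the half-strip.

\paragraph{Reflection point}
We have $w(\xi_r)=0$ and $\nabla w(\xi_r)\cdot e=-\epsilon$. So the minimum of
$w$ is negative, and $\xi_r\notin M$.

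\paragraph{Walls}
By \eqref{A}, \eqref{B} and (ii),
\[
 \nabla w\cdot n_A=\epsilon\delta>0\quad\text{on }\overline A,\qquad
 \nabla w\cdot n_B=|b|-\epsilon\,d\cdot n_B>0\quad\text{on }\overline B .
\]
Hence on $A$, on $B$ and at their common corner, the descent direction
$-\nabla w$ points strictly into $\Omega$. At the point where $S$ meets $B$,
\eqref{B} gives $(v^I-v)\cdot n_B=0$. Thus $S$ leaves that point in direction
$-n_B$, and $w$ decreases along $S$. None of these points is in $M$.

\paragraph{Shock}
Suppose $\xi_s\in M\cap S$, and let $v,j,n,a$ be the values there. At a boundary
minimum $\nabla w=\sigma(v-u)=\mu n$ with $\mu\geq0$. By \eqref{jump},
\[
 v^I-u=(j+\sigma\mu)\,n .
\]
The factor $j+\sigma\mu$ is positive. For $\sigma=1$ this is obvious; for
$\sigma=-1$, take the scalar product with $v^I-\xi_s$ and use (iii) and $a>0$.
It follows that $n_*=n$ and $j_*=j+\sigma\mu$. Since $\psi=\psi^I$ at both
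$\xi_s$ and $\xi_r$,
\[
 0>w(\xi_s)=\sigma\,(v^I-u)\cdot(\xi_s-\xi_r)=\sigma j_*\,(a_*-a).
\]
For $\sigma=1$ we have found $a>a_*$ and $j\leq j_*$. Lemma \ref{K}, applied to
$g(v,\xi_s)=0$ and to (i), now gives
\[
 a^2=K(j/a)<K(j_*/a_*)<a_*^2<a^2,
\]
which is impossible. For $\sigma=-1$ we have $a<a_*$, $j\geq j_*$ and
$g(u,\xi_r)<0$, and the same chain holds with every inequality reversed.
So $M$ does not meet $S$.

\paragraph{Interior}
We now know $M\subset\Omega$, so $\nabla w=0$ on $M$. Hence $M\subset E$: for the
corner $\Omega=E$, and for the wedge we use \eqref{wH}. In $E$ we have
$\nabla^2w=\sigma\nabla^2\psi$, so $w$ solves the linear equation with the
coefficients of \eqref{pde}. These are continuous and positive definite in $E$.
By the strong maximum principle, $M$ contains a disc around each of its points.
But a nonempty compact subset of the plane is not open. This proves
Theorem \ref{main}. \qed

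\section{Conclusion}

The same affine comparison excludes strong-type shocks in classical regular
reflection, at every other non-exceptional wall corner, and at the wedge.
Ellipticity was needed only in the open set $E$, and convexity of the shock polar
was not needed at all. The pressure law entered only through Lemma \ref{K}, whose
integrand is $(\rho c/\rho^I)^2$ at $\rho=\rho^I/\sqrt\tau$. The proof therefore
applies to any smooth pressure law with $p'>0$ for which $\rho c$ is strictly
increasing.

Like \cite{E12}, the argument concerns flows with the structure of
Section \ref{conf}. It does not address uniqueness among general weak solutions.

\end{document}
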